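\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rst}{{\upharpoonright}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title{Where are all computable Lipschitz functions differentiable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galicki and Turetsky showed that every computable Lipschitz function on $\R^d$ is differentiable at every computably random point. The converse was known only for $d=1$. Answering a question recorded by Brattka, Miller, and Nies, we prove it in all dimensions. Indeed, from any test for computable randomness we compute a single Lipschitz map $\R^d\to\R^d$ which is differentiable at no point failing the test. It follows that van Lambalgen's theorem for computable randomness extends from coordinate lines to arbitrary Lipschitz curves: a point of $\R^d$ is computably random if and only if it is a computably random point of each of $d$ Lipschitz curves passing through it in independent directions.
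\end{abstract}

\maketitle

\section{Introduction}

An almost-everywhere theorem says that something happens outside a null set, without saying which points must be avoided. If the theorem is applied only to computable objects, then there are just countably many such null sets, and the points avoiding all of them form a randomness notion. Often it is a notion already defined by means of tests or betting. Rute \cite[\S1.1]{Rute} points to results of this kind as evidence that computable randomness is natural, even though it is not conserved by computable measure-preserving maps \cite{BP,RuteBet}.

The basic example concerns Lipschitz functions. On the line, the slopes of a Lipschitz function over dyadic intervals form a bounded martingale, and every bounded martingale arises in this way. So differentiating is much the same as betting. Rademacher's theorem says that Lipschitz functions on $\R^d$ are also differentiable almost everywhere. Its known effective forms are these.

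\begin{thm}[{See \cite[Thm.~4.2]{FKNS} and \cite[Thm.~2.0.9]{GT}}]\label{thm:known}\
\begin{enumerate}
\item A real $z\in[0,1]$ is computably random if and only if every computable Lipschitz function $f\colon[0,1]\to\R$ is differentiable at $z$.
\item If $z\in[0,1]^d$ is computably random, then every computable Lipschitz function $f\colon[0,1]^d\to\R$ is differentiable at $z$.
\end{enumerate}
\end{thm}

The first part is due to Freer, Kjos-Hanssen, Nies, and Stephan, and the second to Galicki and Turetsky. Brattka, Miller, and Nies \cite{BMN} list the converse of the second part as open.\footnote{An entry in the 2011 Logic Blog \cite{Blog} reports this converse as proved elsewhere. We know of no such proof. The published theorem of \cite{FKNS} is one-dimensional, and the later papers \cite{BMN,GT} treat the problem as unsolved.} We prove that converse.

\begin{thm}\label{thm:main}
For every $d\geq1$ and $z\in\R^d$, these three conditions are equivalent.
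\begin{enumerate}
\item $z$ is computably random.
\item Every computable Lipschitz function $\R^d\to\R$ is differentiable at $z$.
\item Every computable Lipschitz function $\R^d\to\R$ has all $d$ partial derivatives at $z$.
\end{enumerate}
\end{thm}

There are two obstacles when $d\geq2$. The first is geometric: a martingale on dyadic cubes need not be a gradient. Preiss \cite{Preiss} found a null set containing a point of differentiability of every real-valued Lipschitz function. Using a construction of Dor\'e and Maleva \cite{DM}, Galicki and Turetsky \cite{GT} observed that such a set can be $\Pi^0_1$. Hence not even a Kurtz test can always be turned into one real-valued function. We use maps into $\R^d$ instead.

The second obstacle is specific to computable randomness. A classical construction of a non-differentiable map starts from open sets of small measure. An enumeration of such sets is a Martin-L\"of test. By Theorem~\ref{thm:known}(2) this is too little information to compute the map, since some computably random points are not Martin-L\"of random. If the measures of the open sets are also computable, then we have a Schnorr test, and these tests miss some points which are not computably random. The information actually available is a computable measure lying above the test, as in the integral tests of \cite{RuteBet,Rute}. This measure may be singular, and we can only compute its integrals against continuous functions.

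Section~\ref{sec:collapse} deals with both obstacles. From a measure $\rho$ of small total mass we compute a small $1$-Lipschitz gradient map, whose derivative has the eigenvalue $1$ almost everywhere on any set where $\rho$ dominates Lebesgue measure. The map comes from a convex minimization problem, and it is computable because the minimizer is unique.

Section~\ref{sec:local} localizes and smooths these maps. Section~\ref{sec:construction} adds up infinitely many of them. The result is a computable Lipschitz map such that, at each point failing a given test, its directions of differentiability lie in a hyperplane.

Section~\ref{sec:forward} gives a short proof of Theorem~\ref{thm:known}(2) in a uniform form which we need afterwards.

Finally, Section~\ref{sec:char} proves Theorem~\ref{thm:main} and applies it to Rute's question of when randomness comes from randomness. A point $z$ is computably random exactly when $z=\gamma_1(s_1)=\dots=\gamma_d(s_d)$ for some Lipschitz curves $\gamma_j$, where each $s_j$ is computably random uniformly relative to $\gamma_j$ and the velocities $\gamma_j'(s_j)$ are linearly independent. The curves need not be computable. For lines parallel to the axes, this is the version of van Lambalgen's theorem due to Miyabe and Rute \cite{MR}.

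\subsection{Relation to classical analysis}

The classical converse of Rademacher's theorem says that every null set in $\R^d$ lies in the non-differentiability set of a Lipschitz map $\R^d\to\R^d$. It is due to Alberti, Cs\"ornyei, and Preiss for $d=2$ \cite{ACP05,ACP10}, and the step needed for $d\geq3$ was announced by Cs\"ornyei and Jones (see \cite{PS}). We do not use these results. We do follow their general plan of adding small perturbations on shrinking open sets.

Suppose that computability is ignored and that $\rho$ is Lebesgue measure on a set $G$. Then Section~\ref{sec:collapse} gives a Lipschitz map, close to the identity, which sends $G$ to a null set. This is a known route \cite{ACP05} to Laczkovich's problem on Lipschitz images of sets of positive measure, which was recently solved by G\'asp\'ar \cite{Gaspar}. We claim no priority for that special case. What matters here is that $\rho$ is arbitrary, and that the map is computable from $\rho$ with no access to $G$.

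Several tools are borrowed. The functional we minimize is the dual functional of optimal transport, restricted to potentials whose gradients are proximal maps in the sense of Moreau \cite{Moreau}. Its first variation is computed as in Gangbo's proof \cite{Gangbo} of Brenier's theorem, and the last step of the uniqueness proof is Brenier's \cite{Brenier}. Optimal transport was brought into algorithmic randomness by Galicki \cite{Galicki}, who characterized computable randomness by the differentiability of computable monotone maps. Those maps need not be Lipschitz.

\subsection{Status of differentiability theorems in several variables}

The table shows how Theorem~\ref{thm:main} fits with the earlier results for $d\geq2$.

\medskip
\begin{center}\small
\begin{tabular}{llll}
\toprule
Computable functions & Randomness notion & Sufficient & Necessary\\
\midrule
a.e.\ differentiable & weak $2$-randomness & \cite{GT} & \cite{GT}\\
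monotone, $\R^d\to\R^d$ & computable randomness & \cite{Galicki} & \cite{Galicki}\\
Lipschitz & computable randomness & \cite{GT} & Thm.~\ref{thm:construction}\\
\bottomrule
\end{tabular}
\end{center}

\section{Definitions and notation}\label{sec:defs}

We write $\lambda$ for Lebesgue measure on $\R^d$, and ``a.e.''\ refers to $\lambda$ unless another measure is named. The Euclidean norm of a vector, or of any array of numbers, is $|\cdot|$. The operator norm of a matrix is $\|\cdot\|$, and distances between matrices are taken in this norm. Let $\cS$ be the set of symmetric $d\times d$ matrices with all eigenvalues in $[0,1]$, and let
\[
\cS_1=\{S\in\cS:\operatorname{trace}S\geq1\}.
\]
Both sets are compact and convex, and $0\in\cS\smallsetminus\cS_1$.

Besides Rademacher's theorem, we use two standard facts about a Lipschitz map $g\colon\R^d\to\R^d$ \cite[Ch.~3]{EG}. First, $Dg=0$ a.e.\ on $\{g=0\}$. Second, $\lambda(g(A))\leq\int_A|\det Dg|\,d\lambda$ for compact $A$.

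A set $V\subseteq\R^d$ is \emph{effectively open} if it is the union of a computable sequence of bounded open rational boxes, possibly empty ones. A function $t\colon\R^d\to[0,\infty]$ is \emph{lower semicomputable} if $\{t>q\}$ is effectively open uniformly in the rational $q$. A function is \emph{computably smooth on $V$} if it is $C^\infty$ on $V$ and its partial derivatives of all orders are uniformly computable on $V$. A probability measure $\nu$ is \emph{computable} if one can compute $\int\zeta\,d\nu$ from any bounded Lipschitz function $\zeta$, given with a bound and a Lipschitz constant. See \cite{HR} for background.

We use Rute's definition of computable randomness \cite[\S4.2]{Rute}.

\begin{defn}\label{def:test}
A \emph{test} on $\R^d$ is a pair $(t,\nu)$, where $t\colon\R^d\to[0,\infty]$ is lower semicomputable, $\nu$ is a computable probability measure on $\R^d$, and
\begin{equation}\label{eq:test}
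\int_A t\,d\lambda\leq\nu(A)\qquad(A\subseteq\R^d\text{ Borel}).
\end{equation}
The test \emph{covers} $z$ if $t(z)=\infty$. A point is \emph{computably random} if no test covers it.
\end{defn}

A computable sequence of tests $(t_i,\nu_i)$ can be merged into the single test $(\sum_i2^{-i-1}t_i,\sum_i2^{-i-1}\nu_i)$. A bounded piece of a hyperplane $\{x_j=q\}$, with $q$ rational, lies in open rational boxes $O_n$ of volume $2^{-n-1}$. So it is covered by $t=\sum_n\mathbf 1_{O_n}$ with $d\nu=t\,d\lambda$. Therefore one test covers all points having a rational coordinate.

Definition~\ref{def:test} agrees with the definition used in \cite{BMN,GT}.

\begin{prop}[{Rute \cite{RuteBet}; see \cite[\S4.2]{Rute}}]
A point $z\in[0,1]^d$ is computably random if and only if no computable martingale succeeds on the sequence obtained by interleaving the binary expansions of its coordinates.\footnote{Rute's tests live on the cube. To pass from $\R^d$ to the cube, restrict $t$ and push $\nu$ forward along the nearest-point projection. To go back, replace $t$ by $0$ outside the open cube. Boundary points are not random in either sense.}
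\end{prop}

\section{Collapsing a set by means of a measure}\label{sec:collapse}

If $G\subseteq\R$ has small measure, then $x\mapsto\lambda(G\cap(-\infty,x])$ is a small function with derivative $1$ a.e.\ on $G$. The next theorem is a replacement for this function in $\R^d$. Notice that the map $g$ does not depend on $G$.

\begin{thm}\label{thm:collapse}
Let $M\in\N$, let $\nu$ be a probability measure supported in $\{|x|\leq M\}$, let $r>0$ be rational, and let $B=\{p\in\R^d:|p|\leq r\}$. There is a $1$-Lipschitz map $g\colon\R^d\to B$, computable uniformly from $\nu$, $M$, and $r$, with the following properties.
\begin{enumerate}
\item $Dg\in\cS$ a.e.
\item If $G$ is a Borel set and $\lambda(A)\leq\lambda(B)\,\nu(A)$ for all Borel $A\subseteq G$, then $1$ is an eigenvalue of $Dg(x)$ for a.e.\ $x\in G$. In particular, $Dg\in\cS_1$ a.e.\ on $G$.
\end{enumerate}
\end{thm}

The proof needs three lemmas. Put $\rho=\lambda(B)\,\nu$ and $Y=\{y\in\R^d:|y|\leq M+r\}$. Let $\cC$ be the set of convex $(M+r)$-Lipschitz functions $u\colon B\to\R$, with the supremum metric, and let $\cC_0=\{u\in\cC:u(0)=0\}$. For $u\in\cC$ and $x\in\R^d$ define
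\begin{equation}\label{eq:psi}
\psi_u(x)=\max_{p\in B}\Bigl(p\cdot x-\tfrac12|p|^2-u(p)\Bigr).
\end{equation}
The expression in parentheses is strictly concave in $p$, so it has a unique maximizer $g_u(x)$. Let $R_u(x)=x-g_u(x)$. The set of subgradients of $u$ at $p\in B$ is
\[
\partial u(p)=\{y\in\R^d:u(q)\geq u(p)+y\cdot(q-p)\text{ for all }q\in B\}.
\]

\begin{lem}\label{lem:prox}
Let $u\in\cC$.
\begin{enumerate}
\item For $p\in B$, we have $p=g_u(x)$ if and only if $x-p\in\partial u(p)$. In this case the expression in \eqref{eq:psi} is at most $\psi_u(x)-\frac12|q-p|^2$ at each $q\in B$.
\item The map $g_u$ is $1$-Lipschitz, and $Dg_u\in\cS$ a.e.
\item Every fiber $R_u^{-1}(\{y\})$ is convex.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), if $x-p\in\partial u(p)$ then
\[
q\cdot x-\tfrac12|q|^2-u(q)\leq p\cdot x-\tfrac12|p|^2-u(p)-\tfrac12|q-p|^2\qquad(q\in B).
\]
Conversely, let $p$ be the maximizer. Comparing $p$ with $p+\tau(q-p)$ for $0<\tau\leq1$, and using the convexity of $u$, gives
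\[
(x-p)\cdot(q-p)-\tfrac\tau2|q-p|^2\leq u(q)-u(p).
\]
Now let $\tau\to0$.

For (2), let $p=g_u(x)$ and $p'=g_u(x')$. Adding the two subgradient inequalities from (1) gives $|p-p'|^2\leq(x-x')\cdot(p-p')$. So $g_u$ is $1$-Lipschitz. The function $\psi_u$ is convex and has the subgradient $g_u(x)$ at $x$. Since $g_u$ is continuous, $g_u=\nabla\psi_u$. Hence $Dg_u$ is a.e.\ symmetric, positive semidefinite, and of norm at most $1$.

For (3), part (1) shows that the fiber consists of the points $y+p$ with $y\in\partial u(p)$. These $p$ are the maximizers on $B$ of the concave function $q\mapsto q\cdot y-u(q)$, so they form a convex set.
\end{proof}

Consider the functional
\[
J(u)=\int\psi_u\,d\rho+\int_Bu\,d\lambda\qquad(u\in\cC).
\]
It is $2\lambda(B)$-Lipschitz. Since $\rho(\R^d)=\lambda(B)$, adding a constant to $u$ does not change $J(u)$. As $\cC_0$ is compact, $J$ attains its minimum over $\cC$ at a point of $\cC_0$.

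We will use the conjugate $u^*(y)=\max_{p\in B}(p\cdot y-u(p))$. It satisfies
\begin{equation}\label{eq:young}
u(p)+u^*(y)\geq p\cdot y,\quad\text{with equality if and only if }y\in\partial u(p).
\end{equation}
Almost every $p\in B$ is an interior point at which $u$ is differentiable, and we regard $\nabla u$ as defined only at such points. There $\partial u(p)=\{\nabla u(p)\}\subseteq Y$. Hence
\begin{equation}\label{eq:biconj}
u(p)=\max_{y\in Y}\bigl(p\cdot y-u^*(y)\bigr),
\end{equation}
and $\nabla u(p)$ is the only maximizer. By continuity, the equality \eqref{eq:biconj} holds on all of $B$.

\begin{lem}\label{lem:EL}
If $u$ minimizes $J$ over $\cC$, then the pushforward of $\rho$ along $R_u$ equals the pushforward of $\lambda\rst B$ along $\nabla u$.
\end{lem}

\begin{proof}
Both pushforwards are supported in $Y$. Fix a continuous $\zeta\colon Y\to\R$. For $\tau>0$ let
\[
u_\tau(p)=\max_{y\in Y}\bigl(p\cdot y-u^*(y)-\tau\zeta(y)\bigr).
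\]
Then $u_\tau\in\cC$. Suppose that $\nabla u(p)$ is defined, and let $y_\tau$ attain this maximum. By \eqref{eq:biconj},
\[
-\zeta(\nabla u(p))\leq\frac{u_\tau(p)-u(p)}{\tau}\leq-\zeta(y_\tau).
\]
As $\tau\to0$, every limit point of $y_\tau$ is a maximizer in \eqref{eq:biconj}, so $y_\tau\to\nabla u(p)$. Dominated convergence now gives
\begin{equation}\label{eq:var1}
\lim_{\tau\to0}\frac1\tau\int_B(u_\tau-u)\,d\lambda=-\int_B\zeta(\nabla u)\,d\lambda.
\end{equation}

Next let $|x|\leq M$, $p=g_u(x)$, and $y=R_u(x)=x-p$. Since $y\in Y$, we have $u_\tau(q)\geq q\cdot y-u^*(y)-\tau\zeta(y)$ for all $q\in B$. Since $y\in\partial u(p)$, we have $u^*(y)=p\cdot y-u(p)$. Therefore
\begin{equation}\label{eq:var2}
\begin{split}
\psi_{u_\tau}(x)&\leq\max_{q\in B}\bigl(q\cdot p-\tfrac12|q|^2\bigr)+u^*(y)+\tau\zeta(y)\\
&=\tfrac12|p|^2+p\cdot(x-p)-u(p)+\tau\zeta(y)=\psi_u(x)+\tau\zeta(R_u(x)).
\end{split}
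\end{equation}
From $J(u_\tau)\geq J(u)$, \eqref{eq:var1}, and \eqref{eq:var2} we get $\int\zeta(R_u)\,d\rho\geq\int_B\zeta(\nabla u)\,d\lambda$. Applying this to $-\zeta$ as well gives equality.
\end{proof}

\begin{lem}\label{lem:unique}
The functional $J$ has exactly one minimizer $u$ in $\cC_0$. Both $u$ and $g_u$ are computable uniformly from $\nu$, $M$, and $r$.
\end{lem}

\begin{proof}
Let $u,v\in\cC_0$ be minimizers, and put $w=(u+v)/2$. Evaluating \eqref{eq:psi} at $g_w(x)$ shows that $\psi_w(x)\leq(\psi_u(x)+\psi_v(x))/2$, with equality only if $g_u(x)=g_w(x)=g_v(x)$. By minimality, equality holds $\rho$-a.e. Thus $R_u=R_v$ $\rho$-a.e. By Lemma~\ref{lem:EL}, $\nabla u$ and $\nabla v$ have the same distribution on $B$. So $\int_Bu^*(\nabla v)\,d\lambda=\int_Bu^*(\nabla u)\,d\lambda$, and \eqref{eq:young} gives
\[
0\leq\int_B\bigl(u(p)+u^*(\nabla v(p))-p\cdot\nabla v(p)\bigr)\,dp=\int_Bp\cdot\bigl(\nabla u(p)-\nabla v(p)\bigr)\,dp.
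\]
Exchanging $u$ and $v$ shows that the right side is $0$. So the nonnegative integrand on the left vanishes a.e. This means that $\nabla v(p)\in\partial u(p)=\{\nabla u(p)\}$ for a.e.\ $p$. Since $u(0)=v(0)$, we have $u=v$.

Now we compute $u$. Every $v\in\cC_0$ has the form \eqref{eq:biconj}, where $v^*$ is $r$-Lipschitz and $0\leq v^*\leq2r(M+r)$ on $Y$. Restrict $y$ to a fine finite set of rational points of $Y$, round the values of $v^*$ to a fine rational grid, and subtract the value of the resulting function at $0$. By listing all possible outcomes, we compute a finite set $\cN_n\subseteq\cC_0$ of rational piecewise affine functions which is $2^{-n}$-dense in $\cC_0$.

For $v\in\cN_n$ the function $\psi_v$ is computable and $r$-Lipschitz, so $J(v)$ is computable from $\nu$. Put $c=2\lambda(B)$ and $m_n=\min_{\cN_n}J$. Compute a set $\cN_n'\subseteq\cN_n$ which contains every $v\in\cN_n$ with $J(v)\leq m_n+c2^{-n}$, and no $v$ with $J(v)>m_n+2c2^{-n}$. Some member of $\cN_n'$ is within $2^{-n}$ of $u$. Every member satisfies $J(v)\leq J(u)+3c2^{-n}$. By compactness and uniqueness, the diameter of $\cN'_n$ tends to $0$. This diameter is computable. So, given $\varepsilon>0$, we can search for an $n$ with $2^{-n}+\operatorname{diam}\cN_n'<\varepsilon$, and any member of $\cN'_n$ is then within $\varepsilon$ of $u$.

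Finally, $\psi_u$ is computable from $u$. Given $x$, search for a rational $q\in B$ at which the expression in \eqref{eq:psi} exceeds $\psi_u(x)-\varepsilon^2/2$. Then $|q-g_u(x)|<\varepsilon$ by Lemma~\ref{lem:prox}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Let $u$ be the minimizer, $g=g_u$, and $R=R_u$. Only (2) remains to be proved. If it fails, there is a compact $A\subseteq G$ with $\lambda(A)>0$ such that, for every $x\in A$, the derivative $Dg(x)$ exists, lies in $\cS$, and has all its eigenvalues in $[0,1)$.

For $x\in A$ the matrix $DR(x)=I-Dg(x)$ is invertible. So $R$ is not constant on any nondegenerate segment starting at $x$. As the fibers of $R$ are convex, the fiber through $x$ is $\{x\}$.

Suppose that $\nabla u(p)=R(x)$ for some $x\in A$. By Lemma~\ref{lem:prox}(1), the point $x'=p+\nabla u(p)$ satisfies $g(x')=p$ and $R(x')=R(x)$. Hence $x'=x$, and $p\in g(A)$. Using the hypothesis on $G$ and then Lemma~\ref{lem:EL}, we obtain
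\begin{align*}
\lambda(A)\leq\rho(A)&\leq\rho\bigl(R^{-1}(R(A))\bigr)=\lambda\{p\in B:\nabla u(p)\in R(A)\}\\
&\leq\lambda(g(A))\leq\int_A\det Dg\,d\lambda<\lambda(A).
\end{align*}
This is a contradiction.
\end{proof}

\section{Localizing and smoothing}\label{sec:local}

To use Theorem~\ref{thm:collapse} repeatedly, we need versions of $g$ which vanish outside a given open set and are smooth near the points covered by a test. We get them with partitions of unity.

Let $V$ be effectively open, enumerated as the union of the boxes $O_0,O_1,\ldots$. Let $K_i$ be the union of the closed boxes obtained from $O_0,\dots,O_i$ by moving every face inward by $2^{-i}$, discarding the boxes which are too thin. Then $\bigcup_iK_i=V$, and the $2^{-i-1}$-neighborhood of $K_i$ lies in $K_{i+1}$. By mollification, compute computably smooth functions $\theta_i\colon\R^d\to[0,1]$ which equal $1$ on $K_i$ and are supported in $K_{i+1}$. Put $\chi_0=\theta_0$ and $\chi_i=\theta_i-\theta_{i-1}$ for $i\geq1$. Then
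\[
\chi_i\geq0,\qquad\operatorname{supp}\chi_i\subseteq K_{i+1},\qquad\chi_j=0\text{ on }K_i\text{ for }j>i,\qquad\sum_i\chi_i=\mathbf 1_V.
\]
We call $(K_i,\chi_i)$ the \emph{partition} of $V$.

\begin{defn}
A \emph{gauge} for $V$ is a computable $1$-Lipschitz function $\sigma\colon\R^d\to[0,1]$ with $\{\sigma>0\}=V$.
\end{defn}

\begin{lem}\label{lem:glue}
Let $V$ be effectively open, with partition $(K_i,\chi_i)$.
\begin{enumerate}
\item From a computable function $b\colon V\to(0,\infty)$ one can compute a gauge $\sigma$ for $V$ with $\sigma\leq b$ on $V$.
\item From a gauge $\sigma$ for $V$ and a rational $\eta>0$ one can compute rationals $r_i>0$ with this property. Let $h_i\colon\R^d\to\R^d$ be a computable sequence of $L$-Lipschitz maps with $|h_i|\leq r_i$. Then $h=\sum_i\chi_ih_i$ is computable, uniformly in the data, and $(L+\eta)$-Lipschitz. Moreover,
\[
|h|\leq\sigma^2/2\qquad\text{and}\qquad\Bigl\|Dh-\sum_i\chi_iDh_i\Bigr\|\leq\eta\quad\text{a.e.}
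\]
\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose rationals $\varepsilon_i>0$ with $\varepsilon_i\leq b$ on $K_{i+1}$ and $\varepsilon_i(1+\sup|\nabla\chi_i|)\leq2^{-i-1}$. Let $\sigma=\sum_i\varepsilon_i\chi_i$.

For (2), choose $r_i$ with $r_i\leq\sigma^2/2$ on $K_{i+1}$ and $r_i(1+\sup|\nabla\chi_i|)\leq\eta2^{-i-1}$. The series converges uniformly at a computable rate, and $|h|\leq\sigma^2/2$. By the product rule its partial sums are $(L+\eta)$-Lipschitz. On $V$ the sum is locally finite, so the product rule also gives the last estimate a.e.\ on $V$. Outside $V$ all $\chi_i$ vanish and $h=0$, so $Dh=0$ a.e.\ there.
\end{proof}

\begin{lem}\label{lem:local}
Let $(t,\nu)$ be a test and let $E=\{t=\infty\}$. Given an effectively open $V\supseteq E$, a gauge $\sigma$ for $V$, and a rational $\eta>0$, one can compute an effectively open set $U$ with $E\subseteq U\subseteq V$ and a Lipschitz map $g\colon\R^d\to\R^d$ such that
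\begin{enumerate}
\item $|g|\leq\sigma^2$,
\item $\dist(Dg,\cS)\leq\eta$ a.e., and
\item $g$ is computably smooth on $U$, and $\dist(Dg(x),\cS_1)\leq\eta$ for every $x\in U$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(K_i,\chi_i)$ be the partition of $V$. Take the $r_i$ of Lemma~\ref{lem:glue}(2) for $\sigma$ and $\eta/2$. Let $\beta_i$ be the volume of a ball of radius $r_i$, and let $G_i=\{t>1/\beta_i\}$. Let $\nu_i$ be the pushforward of $\nu$ along the nearest-point projection onto a ball $\{|x|\leq M_i\}$ containing $K_{i+1}$. For Borel $A\subseteq G_i\cap K_{i+1}$, \eqref{eq:test} gives
\[
\lambda(A)\leq\beta_i\int_At\,d\lambda\leq\beta_i\nu(A)\leq\beta_i\nu_i(A).
\]
So Theorem~\ref{thm:collapse} provides a computable sequence of $1$-Lipschitz maps $h_i$ with $|h_i|\leq r_i$, such that $Dh_i\in\cS$ a.e., and $Dh_i\in\cS_1$ a.e.\ on $G_i\cap K_{i+1}$. Put
\[
h=\sum_i\chi_ih_i,\qquad U=\bigcup_i\bigl(\intr K_i\cap G_0\cap\dots\cap G_i\bigr).
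\]
The set $U$ is effectively open and $E\subseteq U\subseteq V$. If $x\in U$ and $\chi_j(x)>0$, then $x\in G_j\cap K_{j+1}$. Since $\cS$ and $\cS_1$ are convex and $0\in\cS$, it follows that
\begin{equation}\label{eq:Dh}
\dist(Dh,\cS)\leq\eta/2\ \text{ a.e.},\qquad\dist(Dh,\cS_1)\leq\eta/2\ \text{ a.e.\ on }U.
\end{equation}

It remains to smooth $h$ on $U$. Let $(K_i',\chi_i')$ be the partition of $U$, and let $\sigma'\leq\sigma$ be a gauge for $U$. Take the $r_i'$ of Lemma~\ref{lem:glue}(2) for $\sigma'$ and $\eta/2$. Choose nonnegative, computably smooth mollifiers $\kappa_i$, with supports of radius less than $2^{-i-2}$ and so small that $|h*\kappa_i-h|\leq r_i'$. Define
\[
g=h+\sum_i\chi_i'\,(h*\kappa_i-h).
\]
By Lemma~\ref{lem:glue}(2), $g$ is computable and Lipschitz, and $|g|\leq\sigma^2/2+(\sigma')^2/2\leq\sigma^2$.

On $U$ we have $g=\sum_i\chi_i'\,(h*\kappa_i)$, and on $\intr K'_j$ only the terms with $i\leq j$ contribute. So $g$ is computably smooth on $U$. If $\chi_i'(x)>0$, then $D(h*\kappa_i)(x)$ is an average of $Dh$ over a ball contained in $K'_{i+2}\subseteq U$. By \eqref{eq:Dh} and convexity, it is within $\eta/2$ of $\cS_1$. By Lemma~\ref{lem:glue}(2), $Dg$ is within $\eta/2$ of $\sum_i\chi_i'D(h*\kappa_i)$ a.e.\ on $U$. Since $Dg$ is continuous on $U$, this proves (3). Outside $U$ we have $g=h$, and so $Dg=Dh$ a.e.\ there. Together with \eqref{eq:Dh} and (3), this proves (2).
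\end{proof}

\section{Non-differentiability from non-randomness}\label{sec:construction}

This section is devoted to the main construction.

\begin{thm}\label{thm:construction}
From a test $(t,\nu)$ on $\R^d$ one can compute a $2$-Lipschitz map $f\colon\R^d\to\R^d$ with the following property. For every $z$ with $t(z)=\infty$, there is a proper linear subspace of $\R^d$ which contains every vector $v$ for which
\[
f'(z;v)=\lim_{s\to0^+}\frac{f(z+sv)-f(z)}{s}
\]
exists.
\end{thm}

\subsection{Idea of the construction}

Let $E=\{t=\infty\}$. Suppose that we have built a map whose derivative is close to $W$ near some point of $E$. If we subtract $Tg$, where $T$ is a matrix and $g$ comes from Lemma~\ref{lem:local}, then the derivative becomes roughly $W-TS$ with $S\in\cS$. On $E$ we know that $S\in\cS_1$, but we have no other control over $S$.

We therefore need $T$ to do two things. The norm of $W-TS$ must stay within the current Lipschitz bound for every $S\in\cS$. Also $T$ should be invertible, so that the derivative really changes on $E$. The next lemma, which uses the defect operator of a contraction, provides such matrices. For $L>0$, $\|W\|\leq L$, and $\|C\|\leq1$, put
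\[
T(L,W,C)=W+\bigl(LI-L^{-1}WW^{\top}\bigr)C.
\]

\begin{lem}\label{lem:matrix}
Let $\|W\|\leq L$.
\begin{enumerate}
\item If $\|C\|\leq1$ and $T=T(L,W,C)$, then $\|T\|\leq2L$, and $\|W-TS\|\leq L$ for all $S\in\cS$.
\item There is a rational matrix $C$ with $\|C\|<1$ such that $T(L,W,C)$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
By scaling, assume that $L=1$. Let $H=(I-WW^\top)^{1/2}$. Then $\|H\|\leq1$ and $T=W+H^2C$, so $\|T\|\leq2$. The $d\times2d$ matrix $(W\ \ H)$ has norm $1$, because $WW^\top+HH^\top=I$. Hence, for $v\in\R^d$,
\[
|(W-TS)v|^2=\bigl|W(I-S)v-H(HCSv)\bigr|^2\leq|(I-S)v|^2+|Sv|^2\leq|v|^2.
\]
The last step holds because $S$ is symmetric with eigenvalues in $[0,1]$. This proves (1).

For (2), take the polar decomposition $W=OP$, with $O$ orthogonal and $P\in\cS$. Then $T(1,W,O)=O(I+P-P^2)$, and all eigenvalues of $I+P-P^2$ are at least $1$. So any rational $C$ of norm less than $1$ which is close enough to $O$ will do.
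\end{proof}

The matrix $C$ in (2) depends on $W$. We will simply try every $C$ infinitely often. By (1), an unsuitable choice does no harm.

\subsection{Requirements}

Let $\eta_n=2^{-n}/10$ and $L_n=2-2^{-n}$, so that $L_{n+1}=L_n+5\eta_n$. Let $C_0,C_1,\ldots$ be a computable list of the rational $d\times d$ matrices of norm less than $1$, in which each occurs infinitely often. Uniformly in $n$, we compute sets $V_n$ and maps $f_n\colon\R^d\to\R^d$ meeting these requirements.
\begin{enumerate}
\item[($P_n$)] $V_n$ is effectively open, $E\subseteq V_n$, and $V_n\subseteq V_{n-1}$ if $n\geq1$.
\item[($Q_n$)] $f_n$ is computable and $L_n$-Lipschitz on $\R^d$, and computably smooth on $V_n$.
\end{enumerate}

\subsection{Construction}

\subsubsection*{Stage $0$} Let $V_0=\R^d$ and $f_0=0$.

\subsubsection*{Stage $n+1$} For $x\in V_n$ put
\[
T_n(x)=T(L_n,Df_n(x),C_n).
\]
This is a polynomial in the entries of $Df_n$, so it is computably smooth on $V_n$. Also $\|T_n\|\leq4$. By Lemma~\ref{lem:glue}(1), compute a gauge $\sigma_n$ for $V_n$ such that
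\begin{equation}\label{eq:gauge}
\sigma_n\cdot\bigl(1+|D^2f_n|+|DT_n|\bigr)\leq\eta_n\ \text{ on }V_n,\qquad\sigma_n\leq\sigma_{n-1}/2\ \text{ if }n\geq1.
\end{equation}
Apply Lemma~\ref{lem:local} to $V_n$, $\sigma_n$, and $\eta_n$. Call the resulting set $V_{n+1}$ and the resulting map $g_n$. Define
\[
f_{n+1}(x)=\begin{cases}f_n(x)-T_n(x)g_n(x)&\text{if }x\in V_n,\\ f_n(x)&\text{otherwise.}\end{cases}
\]

\subsection{Verification}

\subsubsection*{The requirements are met}
Requirement ($P_{n+1}$) is part of Lemma~\ref{lem:local}, and $f_{n+1}$ is computably smooth on $V_{n+1}$ because $f_n$, $T_n$, and $g_n$ are. Everywhere on $\R^d$ we have
\begin{equation}\label{eq:step}
|f_{n+1}-f_n|\leq4\sigma_n^2.
\end{equation}
To compute $f_{n+1}(x)$ to within $\varepsilon$, wait until either $\sigma_n(x)>0$ or $4\sigma_n(x)^2<\varepsilon/2$ is confirmed. In the first case use the formula on $V_n$. In the second, approximate $f_n(x)$. So $f_{n+1}$ is computable, and in particular continuous.

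On $V_n$ the map $f_{n+1}$ is locally Lipschitz. By \eqref{eq:gauge} we have $|DT_n|\,|g_n|\leq\eta_n$ there. So the product rule gives
\begin{equation}\label{eq:deriv}
\bigl\|Df_{n+1}-(Df_n-T_nDg_n)\bigr\|\leq\eta_n
\end{equation}
at every point of $V_n$ where $g_n$ is differentiable. By Lemma~\ref{lem:local}(2) and Lemma~\ref{lem:matrix}(1),
\[
\|Df_{n+1}\|\leq L_n+4\eta_n+\eta_n=L_{n+1}\qquad\text{a.e.\ on }V_n.
\]
Hence $f_{n+1}$ is $L_{n+1}$-Lipschitz on every ball contained in $V_n$. By continuity, it is also $L_{n+1}$-Lipschitz on every segment which lies in $V_n$ except possibly for its endpoints. Any other segment can be cut at its first and last points outside $V_n$, and at these two points $f_{n+1}$ agrees with the $L_n$-Lipschitz map $f_n$. So $f_{n+1}$ is $L_{n+1}$-Lipschitz on $\R^d$, and ($Q_{n+1}$) holds.

\subsubsection*{The limit map}
By \eqref{eq:gauge} and \eqref{eq:step}, the maps $f_n$ converge to a map $f$ with
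\begin{equation}\label{eq:tail}
|f-f_n|\leq\sum_{k\geq n}4\sigma_k^2\leq6\sigma_n^2\leq6\eta_n^2.
\end{equation}
Thus $f$ is computable and $2$-Lipschitz.

Fix $z\in E$. Put $W_n=Df_n(z)$ and $s_n=\sigma_n(z)/2$, so that $0<s_n\leq\eta_n/2$. Since $\sigma_n$ is $1$-Lipschitz, we have $s_n\leq\sigma_n\leq3s_n$ on the closed ball of radius $s_n$ about $z$. So this ball lies in $V_n$. On it, $|D^2f_n|\leq\eta_n/s_n$ by \eqref{eq:gauge}, and $|f-f_n|\leq54s_n^2\leq27\eta_ns_n$ by \eqref{eq:tail}. Taylor's formula for $f_n$ now gives
\begin{equation}\label{eq:blowup}
\left|\frac{f(z+s_nv)-f(z)}{s_n}-W_nv\right|\leq55\eta_n\qquad(|v|\leq1).
\end{equation}

\subsubsection*{The matrices $W_n$ do not converge}
Suppose that $W_n\to W$. Then $\|W\|\leq2$. Since $z\in V_{n+1}$, the estimate \eqref{eq:deriv} holds at $z$, and so $T_n(z)Dg_n(z)\to0$. By Lemma~\ref{lem:matrix}(2), choose $C$ in our list with $T(2,W,C)$ invertible. Along the infinitely many $n$ with $C_n=C$, we have $T_n(z)\to T(2,W,C)$, and therefore $Dg_n(z)\to0$. This is impossible, because $\dist(Dg_n(z),\cS_1)\leq\eta_n$ and the compact set $\cS_1$ does not contain $0$.

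So the bounded sequence $(W_n)$ has two distinct limit points $W$ and $W'$. Suppose that $f'(z;v)$ exists. After scaling, we may assume that $|v|\leq1$. By \eqref{eq:blowup}, $Wv=f'(z;v)=W'v$. Hence $v$ lies in the proper subspace $\ker(W-W')$. This completes the proof of Theorem~\ref{thm:construction}. \qed

\begin{rem}
The proof relativizes, and every null set is covered by a test relative to some oracle. In this way one recovers the classical converse of Rademacher's theorem. For $d\geq2$, Preiss and Speight \cite{PS} constructed a null set containing a point of differentiability of every Lipschitz map $\R^d\to\R^{d-1}$. So the dimension of the target cannot be lowered in the relativized theorem.
\end{rem}

\section{Differentiability from randomness}\label{sec:forward}

The theorem of Galicki and Turetsky will be needed in the following uniform form. We include a direct proof by a stopping-time argument.

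\begin{thm}\label{thm:forward}
From an $L$-Lipschitz function $f\colon\R^d\to\R$ and the rational $L$, one can compute a test which covers every point at which $f$ is not differentiable. The procedure works uniformly when $f$ is given by an oracle.
\end{thm}

\begin{proof}
Dyadic cubes are closed and have side $2^{-n}$ for some $n\geq0$. For a dyadic cube $Q$, let $m(Q)$ be the mean of $\nabla f$ over $Q$. It can be written as an integral of $f$ over the boundary of $Q$, so it is computable from $f$. Also $|m(Q)|\leq L$, and $m(Q)$ is the average of $m$ over the $2^d$ children of $Q$. For an integer $N\geq1$, let $NQ$ be the open cube with the same center as $Q$ and $N$ times its side. If $Q\subseteq P$ then $NQ\subseteq NP$.

Fix a unit dyadic cube $Q_0$, a rational $\varepsilon>0$, and $N\geq1$. We \emph{mark} some dyadic subcubes of $Q_0$ by recursion, starting by marking $Q_0$. For a proper subcube $P$, let $P'$ be the smallest marked cube properly containing $P$, and put $j(P)=|m(P)-m(P')|^2$. Compute $j(P)$ until one of $j(P)>\varepsilon^2$ and $j(P)<4\varepsilon^2$ is confirmed. Mark $P$ in the first case and leave it unmarked in the second.

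Let $\widehat Q$ be the smallest marked cube containing $Q$. Then $|m(Q)-m(\widehat Q)|<2\varepsilon$. Put
\[
e(Q)=1+L^2-|m(Q)|^2+|m(Q)-m(\widehat Q)|^2\geq1.
\]
The function $w\mapsto-|w|^2+|w-m(\widehat Q)|^2$ is affine. Therefore, with $P$ ranging over the children of $Q$,
\begin{equation}\label{eq:budget}
e(Q)\lambda(Q)=\sum_Pe(P)\lambda(P)+\sum_{P\text{ marked}}j(P)\lambda(P).
\end{equation}
Define
\[
\mu_n=\sum_Qe(Q)\,\lambda\rst Q+N^{-d}\sum_Pj(P)\,\lambda\rst NP.
\]
Here $Q$ ranges over the dyadic subcubes of $Q_0$ of side $2^{-n}$, and $P$ over the marked proper subcubes of side at least $2^{-n}$. By \eqref{eq:budget}, $\mu_{n+1}$ is obtained from $\mu_n$ by redistributing each term $e(Q)\,\lambda\rst Q$ inside the closure of $NQ$. So every $\mu_n$ has mass $e(Q_0)$, and for $1$-Lipschitz $\zeta$,
\[
\Bigl|\int\zeta\,d\mu_{n+1}-\int\zeta\,d\mu_n\Bigr|\leq e(Q_0)\,N\sqrt d\,2^{-n}.
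\]
Hence $\mu_n/e(Q_0)$ converges weakly to a probability measure $\nu$ which is computable from $f$. The second sum in $\mu_n$ increases with $n$, and $j(P)>\varepsilon^2$ in each of its terms. So
\[
t=\frac{\varepsilon^2}{N^de(Q_0)}\sum_{P\neq Q_0\text{ marked}}\mathbf 1_{NP}
\]
forms a test with $\nu$. Merge these tests, over all $Q_0$, $\varepsilon$, and $N$, with the test covering the points that have a rational coordinate. Every search in this construction terminates for every $L$-Lipschitz $f$, which gives the uniformity.

Let $z$ be a point which the merged test does not cover. It is an interior point of every dyadic cube containing it. Take the unit cube $Q_0$ containing $z$, and fix $\varepsilon$ and $N$. Only finitely many marked $P$ have $z\in NP$. So there is a smallest marked cube $P_0$ containing $z$. Choose $\delta>0$ less than the distance from $z$ to the complement of $P_0$, and less than the distance from $z$ to each marked $P$ with $z\in NP\smallsetminus P$.

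Suppose that $Q$ is dyadic, $z\in NQ$, and $NQ$ has diameter less than $\delta$. Then $Q\subseteq\widehat Q\subseteq P_0$, $z\in N\widehat Q$, and $\dist(z,\widehat Q)<\delta$. Hence $z\in\widehat Q$, so $\widehat Q=P_0$ and $|m(Q)-m(P_0)|<2\varepsilon$. Since $\varepsilon$ was arbitrary, $m$ converges to a vector $w$ along the cubes containing $z$, and for each fixed $N$,
\begin{equation}\label{eq:nearby}
m(Q)\to w\quad\text{as the side of $Q$ tends to $0$ subject to }z\in NQ.
\end{equation}

It is enough to show that the $L$-Lipschitz functions $h_n(v)=2^n(f(z+2^{-n}v)-f(z))$ converge locally uniformly to $w\cdot v$. Write $2^nz=k_n+b_n$ with $k_n\in\mathbb Z^d$ and $b_n\in[0,1)^d$. Consider any subsequence along which $h_n$ converges locally uniformly to some $h$, and $b_n$ converges to some $b$. For a dyadic cube $Q$, the mean of $\nabla h_n$ over $Q-b_n$ is $m(2^{-n}(k_n+Q))$. This tends to $w$ by \eqref{eq:nearby}. Such means are boundary integrals, so they pass to the limit, and $\nabla h$ has mean $w$ over $Q-b$. As $Q$ was arbitrary, $\nabla h=w$ a.e. Since $h(0)=0$, we have $h(v)=w\cdot v$. By the Arzel\`a--Ascoli theorem, the whole sequence converges to this function.
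\end{proof}

\section{Characterizing computable randomness via differentiability and via curves}\label{sec:char}

The two previous sections together give the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:forward} shows that (1) implies (2), and clearly (2) implies (3). Suppose that some test covers $z$, and let $f$ be as in Theorem~\ref{thm:construction}. Some standard basis vector $e_j$ lies outside the proper subspace associated with $z$. Then $f'(z;e_j)$ does not exist. So some coordinate function of $f$ has no $j$th partial derivative at $z$, and (3) fails.
\end{proof}

The correspondence holds for sets as well as for points. This follows from Theorem~\ref{thm:construction} and from Theorem~\ref{thm:forward} applied to each coordinate function.

\begin{cor}
A set $E\subseteq\R^d$ is covered by a single test if and only if some computable Lipschitz map $\R^d\to\R^d$ is differentiable at no point of $E$.
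\end{cor}

We now turn to randomness which comes from randomness along curves. As explained in \cite[\S4.3]{Rute}, computable randomness is best relativized uniformly. A \emph{uniform test} is a family $(t_a,\nu_a)_{a\in\N^\N}$ of pairs satisfying \eqref{eq:test}, where $t_a$ is lower semicomputable and $\nu_a$ is a computable probability measure, both uniformly in $a$. A \emph{uniform Lipschitz family} is a family of maps $(F_a)_{a\in\N^\N}$, computable uniformly in $a$, with a common Lipschitz constant.

\begin{defn}
Let $F\colon\R^k\to\R^d$ be a Lipschitz map, not necessarily computable. A point $x\in\R^k$ is \emph{computably random uniformly relative to $F$} if there are a uniform Lipschitz family $(F_a)$ and an $a_0\in\N^\N$ such that $F=F_{a_0}$, and $t_{a_0}(x)<\infty$ for every uniform test on $\R^k$.
\end{defn}

In this situation $f\circ F$ is differentiable at $x$ for every computable Lipschitz map $f$ on $\R^d$. Indeed, Theorem~\ref{thm:forward} turns each coordinate of the family $(f\circ F_a)$ into a uniform test. In particular, $DF(x)$ exists.

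\begin{thm}[Van Lambalgen's theorem along curves]\label{thm:curves}
For $z\in\R^d$, these three conditions are equivalent.
\begin{enumerate}
\item $z$ is computably random.
\item There are Lipschitz curves $\gamma_1,\dots,\gamma_d\colon\R\to\R^d$ and reals $s_1,\dots,s_d$ such that $\gamma_j(s_j)=z$, each $s_j$ is computably random uniformly relative to $\gamma_j$, and the vectors $\gamma_j'(s_j)$ are linearly independent.
\item There are finitely many Lipschitz maps $F_j\colon\R^{k_j}\to\R^d$ and points $x_j\in\R^{k_j}$ such that $F_j(x_j)=z$, each $x_j$ is computably random uniformly relative to $F_j$, and the ranges of the derivatives $DF_j(x_j)$ together span $\R^d$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (3). Assume (3), and suppose that a test covers $z$. Let $f$ be as in Theorem~\ref{thm:construction}. If $v=DF_j(x_j)w$, then, since $f$ is Lipschitz,
\[
f(z+sv)=f(F_j(x_j+sw))+o(s)\qquad(s\to0).
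\]
As $f\circ F_j$ is differentiable at $x_j$, the derivative $f'(z;v)$ exists. These vectors $v$ span $\R^d$, contrary to Theorem~\ref{thm:construction}. So (3) implies (1).

Now assume (1). We check that the lines through $z$ parallel to the axes satisfy (2). This direction is essentially in \cite{MR}. It is trivial if $d=1$, so let $d\geq2$. By symmetry it is enough to treat the first axis. Write $z=(s_0,y_0)\in\R\times\R^{d-1}$, and let $Q$ be the unit dyadic cube containing $y_0$. Let $\pi\colon2^\N\to Q$ be the computable map which reads its input as interleaved binary expansions. It sends the fair-coin measure to $\lambda\rst Q$. Since $y_0$ has no rational coordinate, it has a unique preimage $a_0\in2^\N$. Extend $\pi$ to $\N^\N$ by reading nonzero entries as $1$. Then $\gamma_a(s)=(s,\pi(a))$ is a uniform Lipschitz family, and $\gamma_{a_0}(s_0)=z$.

Given a uniform test $(t_a,\nu_a)$ on $\R$, put
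\[
t(s,y)=\min\{t_a(s):a\in2^\N,\ \pi(a)=y\}\qquad(y\in\intr Q),
\]
and put $t=0$ elsewhere. For $y\in\intr Q$, we have $t(s,y)>q$ exactly when the open set $\{a:\pi(a)\neq y\text{ or }t_a(s)>q\}$ covers $2^\N$. So $t$ is lower semicomputable, by effective compactness. Let $\nu$ be the distribution of $(s,\pi(a))$, where $a$ is chosen by fair coin tosses and then $s$ is chosen according to $\nu_a$. This measure is computable, and $(t,\nu)$ satisfies \eqref{eq:test} by Fubini's theorem. Hence $t_{a_0}(s_0)=t(z)<\infty$, as required.
\end{proof}

The implication from (3) to (1) also holds, with the same proof, if each $x_j$ is computably random in the ordinary sense relative to an oracle computing $F_j$. Different oracles may be used for different $j$.

The case of a single computable map is a conservation theorem. It shows that, for Lipschitz self-maps of the cube, computable randomness has both of the properties studied in \cite{Rute}.

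\begin{cor}\
\begin{enumerate}
\item If $F\colon\R^k\to\R^d$ is computable and Lipschitz, $x$ is computably random, and $DF(x)$ is surjective, then $F(x)$ is computably random.
\item If $F\colon[0,1]^d\to[0,1]^d$ is computable, Lipschitz, and preserves Lebesgue measure, then $F$ maps the computably random points of the cube onto themselves.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Theorem~\ref{thm:curves} with the constant family $F_a=F$ and a computable $a_0$.

For (2), let $L$ be a Lipschitz constant for $F$, and extend $F$ to $\R^d$ by composing with the nearest-point projection. A computably random point $x$ of the cube is an interior point, and $DF(x)$ exists. Suppose that $DF(x)v=0$ for a unit vector $v$, and fix an integer $N>(L+1)^d$. For small $s>0$, the $N$ disjoint open balls of radius $s$ centered at $x+2isv$, for $1\leq i\leq N$, lie in the cube. They are mapped into the ball of radius $(L+1)s$ about $F(x)$. This contradicts the preservation of measure. So $DF(x)$ is invertible, and $F(x)$ is computably random by (1).

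Conversely, every computably random point has a computably random preimage under a computable measure-preserving map. This is Rute's no-randomness-from-nothing theorem \cite[Thm.~7 and \S4.2]{Rute}.
\end{proof}

For lines parallel to the axes, the Martin-L\"of analogue of Theorem~\ref{thm:curves} follows from van Lambalgen's original theorem. Our method does not reach general curves, because a Martin-L\"of test need not lie below a computable measure.

\begin{question}
Suppose that $z=\gamma_j(s_j)$ for Lipschitz curves $\gamma_1,\dots,\gamma_d$, that the velocities $\gamma_j'(s_j)$ are linearly independent, and that each $s_j$ is Martin-L\"of random relative to an oracle computing $\gamma_j$. Must $z$ be Martin-L\"of random?
\end{question}

\end{document}
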